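\documentclass[3p,square,sort]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\M}{{\rm M}}
\newcommand{\D}{{\rm D}}
\newcommand{\T}{[0,T]}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\as}{{\rm d}\Prob\times{\rm d}t\text{-a.e.}}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ \ }
\newcommand{\finish}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{frontmatter}

\title{A short proof of existence, uniqueness and stability of $L^1$ solutions for multidimensional BSDEs under a one-sided Osgood condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fan's existence, uniqueness and stability theorems for $L^1$ solutions of multidimensional backward stochastic differential equations (BSDEs). The generator is of one-sided Osgood type and of general growth in $y$, and is Lipschitz and sublinear in $z$. The three theorems follow from one estimate, obtained by applying It\^o's formula to a convex function which grows like a power up to a large level and linearly beyond it. The only solvability result used is that of Pardoux and Peng for Lipschitz generators. The proof also removes the extra condition on the Osgood modulus previously imposed when the sublinear exponent is at least $1/2$, and gives a rate in the stability theorem.
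\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep $L^1$ solution \sep One-sided Osgood condition \sep Test function \sep Stability estimate
\MSC[2010] 60H10
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $T>0$, let $k,d\geq1$ be integers, and let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\Prob)$, with augmented natural filtration $(\F_t)$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for Euclidean norms and inner products. All stopping times take values in $\T$. For $p>0$, the space $\s^p$ of continuous adapted $\R^k$-valued processes and the space $\M^p$ of progressively measurable $\R^{k\times d}$-valued processes are defined by the finiteness of
$$
\|Y\|_{\s^p}:=\Big(\E\sup_{t\in\T}|Y_t|^p\Big)^{1\wedge 1/p},\qquad
\|Z\|_{\M^p}:=\Big(\E\Big[\Big(\int_0^T|Z_t|^2\dd t\Big)^{p/2}\Big]\Big)^{1\wedge 1/p}.
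$$
Both are complete metric spaces. A process $Y$ is of class (D) if the variables $|Y_\tau|$, with $\tau$ a stopping time, are uniformly integrable. In that case
$$
\|Y\|_\D:=\sup_\tau\E|Y_\tau|<+\infty.
$$

Our subject is the backward stochastic differential equation
\begin{equation}\label{bsde}
y_t=\xi+\int_t^Tg(s,y_s,z_s)\dd s-\int_t^Tz_s\dd B_s,\qquad t\in\T,
\end{equation}
denoted by BSDE$(\xi,g)$. The terminal value $\xi$ lies in the space $L^1$ of integrable $\F_T$-measurable vectors of $\R^k$. The generator $g:\Omega\times\T\times\R^k\times\R^{k\times d}\to\R^k$ is progressively measurable for fixed $(y,z)$.

\head{Definition 1} A progressively measurable pair $(y,z)$ is a \emph{solution} of BSDE$(\xi,g)$ if, almost surely, $\int_0^T(|z_t|^2+|g(t,y_t,z_t)|)\dd t$ is finite and \eqref{bsde} holds for all $t$.

\head{Definition 2} An \emph{$L^1$ solution} is a solution such that $y$ is of class (D) and $(y,z)\in\s^p\times\M^p$ for all $p\in(0,1)$.
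\medskip

Pardoux and Peng \cite{PP} solved \eqref{bsde} for Lipschitz generators and square integrable data. Briand, Delyon, Hu, Pardoux and Stoica \cite{BDHPS} treated integrable data when $g$ is monotone in $y$, and Lipschitz in $z$ with growth of order $\alpha<1$. Fan \cite{Fan18} replaced monotonicity by a one-sided Osgood condition with modulus $\rho$, and proved a stability theorem. For $\alpha\geq1/2$, his existence and stability theorems require in addition that
\begin{equation}\label{extra}
\int_{0^+}\frac{u^{\bar p-1}}{\rho^{\bar p}(u)}\dd u=+\infty\quad\text{for some }\bar p>1.
\end{equation}
His proof starts from the $L^p$ theory of such equations \cite{Fan15} and solves the case where $g$ does not depend on $z$. It then runs a Picard iteration on short time intervals, separately for $\alpha<1/2$ and $\alpha\geq1/2$. Stability needs a further analysis of the iterates.

Two later papers are closest to the present one. Lai, Li and Fan \cite{LLF} extended existence and uniqueness to stochastic coefficients and general time horizons. They follow the same scheme and keep \eqref{extra}. Klimsiak and Rzymowski \cite{KR} showed that, for monotone generators, the distance between two solutions is controlled by the $L^1$ distance between their data. They compare with an auxiliary equation in which $z$ is set to zero, and rely on the existence theorem and the $L^p$ estimates of \cite{BDHPS}.

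We reverse the order of these arguments. We first prove an estimate of the kind found in \cite{KR}, under the Osgood condition and directly from It\^o's formula (Proposition 3). Uniqueness and stability are immediate from it. It also shows that approximate solutions form a Cauchy sequence, and Lipschitz equations supply such solutions. This gives existence. No Picard iteration, subdivision of $\T$, case distinction on $\alpha$ or $L^p$ theory of non-Lipschitz equations is needed, and \eqref{extra} is never used.

The estimate rests on the following observation. Take a convex function $\varphi$ with $\varphi'(x)$ comparable to $(x\wedge R)^\theta$, and apply it to the distance between two solutions. Below the level $R$, the second derivative absorbs the Lipschitz term in $z$, with a constant independent of $R$. Above that level, sublinear growth leaves an error of order $R^\theta R^{-2\theta}$ for a suitable $\theta>0$, which disappears as $R\to\infty$.

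Several ingredients are known. Absorbing the Lipschitz term by the Hessian of a regularized power is the method of \cite{BDHPS} for $p>1$. Test functions were used for scalar BSDEs with integrable data by Fan, Hu and Tang \cite{FHT}, and truncated test functions are classical for PDEs with $L^1$ data \cite{BG}. Propositions 1 and 2 are variants of estimates in \cite{BDHPS,Fan18}. The mollification in Proposition 4 is a standard device, see \cite{Par}. Our contribution is the choice of test function in Proposition 3 and the reduction of the whole theory to that estimate.

Section 2 contains the a priori estimates, and Section 3 proves uniqueness and existence. Section 4 treats solutions in $\s^1\times\M^1$ and gives an example. Section 5 deals with stability. Our Theorems 1--5 contain the theorems with the same numbers in the arXiv version of \cite{Fan18}.

\section{Preliminaries}

Besides basic stochastic calculus, we use two published results.
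\begin{itemize}
\item \emph{The Pardoux--Peng theorem} \cite{PP}. If $g$ is Lipschitz in $(y,z)$, uniformly in $(\omega,t)$, and $\xi$ and $g(\cdot,0,0)$ are bounded, then BSDE$(\xi,g)$ has a solution in $\s^2\times\M^2$.
\item \emph{Lenglart's inequality} \cite[Chapter IV, Proposition 4.7]{RY}. Let $X,V$ be nonnegative continuous adapted processes, with $V$ nondecreasing and $\E X_\tau\leq\E V_\tau$ for every stopping time $\tau$. Then $\E\sup_tX_t^p\leq\frac{2-p}{1-p}\E V_T^p$ for $p\in(0,1)$.
\end{itemize}

An \emph{Osgood modulus} is a nondecreasing concave function $\rho:[0,\infty)\to[0,\infty)$ which vanishes only at $0$ and satisfies $\int_{0^+}{\rm d}v/\rho(v)=+\infty$. Then $\rho(0+)=0$ and $\rho(x)/x$ is nonincreasing. In particular $x\leq\rho(x)/\rho(1)$ on $[0,1]$, so $\rho(x)+x$ is also an Osgood modulus. Since $\rho$ serves only as an upper bound, we may and do assume that
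$$
x\leq\rho(x)\leq A(x\vee1),\qquad A:=\rho(1).
$$
The function $\Theta(x):=\int_1^x{\rm d}v/\rho(v)$ is an increasing bijection from $(0,\infty)$ onto $\R$.

Fix an Osgood modulus $\rho$ and constants $\lambda\geq0$, $\gamma,K,\delta>0$ and $0<\alpha<\beta<1$. Throughout this section we make the following assumption. Later, $(Y,Z)$ will be the difference of two solutions.

\head{(A)} $Y$ is continuous, adapted and of class (D), and ${\rm d}Y_t=-F_t\dd t+Z_t\dd B_t$, where $F,Z$ are progressively measurable and $\int_0^T(|F_t|+|Z_t|^2)\dd t<+\infty$ a.s. There are nonnegative progressively measurable processes $f,\ell$ such that, $\as$,
$$
\langle Y_t,F_t\rangle\leq|Y_t|\big(\rho(|Y_t|)+f_t+\min\{\lambda|Z_t|,h_t\}\big),\qquad h_t:=2\gamma(\ell_t+|Z_t|)^\alpha,
$$
and
$$
\E|Y_T|+\E\int_0^Tf_t\dd t\leq\delta,\qquad \E\int_0^T\ell_t^\beta\dd t\leq K.
$$

We put $N:=\|Y\|_\D$. The letter $C$ denotes constants which depend only on $\rho,\lambda,\gamma,\alpha,\beta,K,T$, and on the exponent $p$ when one is present. They never depend on $\delta$.

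The first estimate reduces everything to a bound on $N$.

\head{Proposition 1} For $p\in(0,1)$,
$$
\|Y\|_{\s^p}+\|Z\|_{\M^p}\leq C(\rho(N)+\delta)^p.
$$
Moreover, $\|Z\|_{\M^1}\leq C(\|Y\|_{\s^1}+\rho(N)+\delta)$.

\head{Proof} Lenglart's inequality, applied to $|Y|$ and the constant process $N$, gives $\|Y\|_{\s^p}\leq CN^p$ for $p<1$. Next, put
$$
V_t:=\sup_{s\leq t}|Y_s|+\int_0^t(\rho(|Y_s|)+f_s)\dd s.
$$
Since $2\langle Y,F\rangle\leq2|Y|(\rho(|Y|)+f)+2\lambda^2|Y|^2+\frac12|Z|^2$, It\^o's formula for $|Y|^2$ gives
$$
\frac12\int_0^t|Z_s|^2\dd s\leq(1+2\lambda^2T)V_t^2-2\int_0^t\langle Y_s,Z_s\dd B_s\rangle.
$$
By localization, $\E\int_0^\tau|Z_s|^2\dd s\leq C\E V_\tau^2$ for every stopping time $\tau$. For $p\in(0,1]$, Lenglart's inequality with exponent $p/2$ and Jensen's inequality now yield
$$
\|Z\|_{\M^p}\leq C\E V_T^p\leq C\big(\|Y\|_{\s^p}+(T\rho(N)+\delta)^p\big).
$$
Both assertions follow, since $N\leq\rho(N)$.\finish

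The other two estimates use the same form of It\^o's formula.

\head{Lemma 1} Let $\eps>0$ and $u_t:=(|Y_t|^2+\eps^2)^{1/2}$. If $\varphi\in C^2(0,\infty)$ satisfies $0\leq x\varphi''(x)\leq\varphi'(x)$, then there is a continuous local martingale $M$ such that
\begin{equation}\label{ito}
{\rm d}\varphi(u_t)\geq-\Big[\varphi'(u_t)\big(\rho(u_t)+f_t+\min\{\lambda|Z_t|,h_t\}\big)-\frac12\varphi''(u_t)|Z_t|^2\Big]\dd t+{\rm d}M_t.
\end{equation}

\head{Proof} Write $u=(|y|^2+\eps^2)^{1/2}$, so that $|y|\leq u$. The function $y\mapsto\varphi(u)$ has gradient $\varphi'(u)y/u$ and Hessian
$$
\varphi''(u)I+\Big(\frac{\varphi'(u)}{u}-\varphi''(u)\Big)\Big(I-\frac{yy^\top}{u^2}\Big)\geq\varphi''(u)I.
$$
Apply It\^o's formula and (A).\finish

Taking $\varphi(x)=x$ gives a rough bound.

\head{Proposition 2} For every stopping time $\tau$,
\begin{equation}\label{rough}
|Y_\tau|\leq e^{AT}\,\E\Big[1+|Y_T|+\int_0^T(f_s+h_s)\dd s\,\Big|\,\F_\tau\Big].
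\end{equation}
Furthermore,
\begin{equation}\label{apriori}
N+\E\int_0^Th_t^{\beta/\alpha}\dd t\leq C(1+\delta).
\end{equation}

\head{Proof} For $p\in\{\alpha,\beta\}$, H\"older's inequality and Proposition 1 give
\begin{equation}\label{hmom}
\E\int_0^Th_t^{p/\alpha}\dd t\leq C\big(T+K+T^{1-p/2}\|Z\|_{\M^p}\big)\leq C(1+N+\delta)^p.
\end{equation}
Use Lemma 1 with $\varphi(x)=x$ and $\eps=1$. Since $\rho(u_t)\leq Au_t$, the process $e^{At}u_t+\int_0^te^{As}(f_s+h_s)\dd s$ is a local submartingale. It is of class (D) by \eqref{hmom}, so optional sampling gives \eqref{rough}. Taking expectations in \eqref{rough} and using \eqref{hmom} with $p=\alpha$, we get
$$
N\leq C(1+\delta)+C(1+N+\delta)^\alpha.
$$
As $N$ is finite and $\alpha<1$, this implies $N\leq C(1+\delta)$. Now \eqref{hmom} with $p=\beta$ completes the proof.\finish

The main estimate says that $N$ is small when $\delta$ is small.

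\head{Proposition 3} If $\delta\leq1$, then
\begin{equation}\label{key}
N\leq4\,\Theta^{-1}\big(\Theta(C\delta^{1/3})+C\big).
\end{equation}
The right-hand side tends to $0$ as $\delta\to0$.

\head{Proof} \emph{Step 1: the level and the test function.} Put
$$
\theta:=\frac12\Big(1-\frac\alpha\beta\Big)\in\Big(0,\frac12\Big),\qquad R:=(1+N)\,\delta^{-1/(2\theta)}.
$$
Then $R\geq1+N$ and $1/R\leq\delta$, while $R^\theta\leq C\delta^{-1/2}$ by \eqref{apriori}. Markov's inequality gives $\Prob(|Y_t|>R)\leq\delta^{1/(2\theta)}$. Hence, by \eqref{apriori} and H\"older's inequality with the conjugate exponents $\beta/\alpha$ and $1/(2\theta)$,
\begin{equation}\label{tail}
\E\int_0^Th_t\one_{\{|Y_t|>R\}}\dd t\leq C\delta.
\end{equation}
Define
$$
\varphi(x):=\int_0^x\Big(\frac{Rv}{R+v}\Big)^\theta\dd v,\qquad x\geq0.
$$
For $x>0$ we have
\begin{equation}\label{phi}
\frac12(x\wedge R)^\theta\leq\varphi'(x)\leq(x\wedge R)^\theta,\qquad
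x\varphi''(x)=\frac{\theta R}{R+x}\,\varphi'(x),\qquad
x\varphi'(x)\leq2\varphi(x).
\end{equation}
The first two relations are direct. The third follows by integrating $(x\varphi')'\leq2\varphi'$.

\smallskip
\emph{Step 2: It\^o's formula.} Use Lemma 1 with this $\varphi$ and $\eps=1/R$. Where $|Y_t|\leq R$ we have $u_t\leq2R$, and therefore
$$
\lambda\varphi'(u_t)|Z_t|-\frac12\varphi''(u_t)|Z_t|^2\leq\frac{\lambda^2\varphi'(u_t)^2}{2\varphi''(u_t)}\leq\frac{3\lambda^2}{2\theta}\,u_t\varphi'(u_t)\leq\frac{3\lambda^2}{2\theta}\,\varphi'(u_t)\rho(u_t).
$$
Where $|Y_t|>R$ we bound the minimum in \eqref{ito} by $h_t$. Thus, with $c:=1+3\lambda^2/(2\theta)$, the process
$$
\varphi(u_t)+\int_0^t\Big[c\,\varphi'(u_s)\rho(u_s)+R^\theta\big(f_s+h_s\one_{\{|Y_s|>R\}}\big)\Big]\dd s
$$
is a local submartingale. It is of class (D), because $\varphi'$ is bounded and $\rho$ grows at most linearly. Since $\varphi(u_T)\leq R^\theta(|Y_T|+1/R)$, we obtain from \eqref{tail} that
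$$
\E\varphi(u_T)+R^\theta\,\E\int_0^T\big(f_s+h_s\one_{\{|Y_s|>R\}}\big)\dd s\leq CR^\theta\delta\leq C_1\delta^{1/2},
$$
where $C_1>0$ is a constant of the same kind as $C$. Optional sampling now gives, for $t\in\T$ and every stopping time $\tau\geq t$,
\begin{equation}\label{defa}
\E\varphi(u_\tau)\leq C_1\delta^{1/2}+c\int_t^T\E[\varphi'(u_s)\rho(u_s)]\dd s=:a(t)^{1+\theta}.
\end{equation}
This defines a positive, absolutely continuous function $a$, with $a(T)\leq C\delta^{1/3}$ because $\theta<1/2$.

\smallskip
\emph{Step 3: Osgood's argument.} For all $x,w>0$,
$$
\varphi'(x)\rho(x)\leq w^\theta\rho(w)+2\varphi(x)\frac{\rho(w)}{w}.
$$
Indeed, by \eqref{phi}, the first term suffices when $x\leq w$. The second suffices when $x>w$, since then $\rho(x)\leq x\rho(w)/w$. Take $x=u_t$ and $w=a(t)$, and use \eqref{defa} with $\tau=t$. For almost every $t$ we get
$$
-(1+\theta)a(t)^\theta a'(t)=c\,\E[\varphi'(u_t)\rho(u_t)]\leq3c\,a(t)^\theta\rho(a(t)).
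$$
So $-a'\leq3c\rho(a)$, and consequently $\Theta(a(0))\leq\Theta(a(T))+3cT$.

Finally, Jensen's inequality and \eqref{defa} give $\varphi(\E|Y_\tau|)\leq a(0)^{1+\theta}$ for every $\tau$, whence $\varphi(N)\leq a(0)^{1+\theta}$. As $N\leq R$, \eqref{phi} gives $\varphi(N)\geq N^{1+\theta}/4$. Hence $N\leq4a(0)$, which proves \eqref{key}. The last assertion holds because $\Theta(0+)=-\infty$.\finish

\section{Existence and uniqueness of the $L^1$ solution}

We use the hypotheses of \cite{Fan18}. Each pointwise condition is required $\as$, simultaneously for all values of the space variables.

\head{(H1)} For some Osgood modulus $\rho$,
$$
\langle y_1-y_2,\ g(t,y_1,z)-g(t,y_2,z)\rangle\leq|y_1-y_2|\,\rho(|y_1-y_2|).
$$

\head{(H2)} The map $y\mapsto g(t,y,z)$ is continuous, and $\psi_r(t):=\sup_{|y|\leq r}|g(t,y,0)|$ satisfies $\E\int_0^T\psi_r(t)\dd t<+\infty$ for every $r>0$.

\head{(H3)} For some $\lambda\geq0$, $\gamma>0$, $\alpha\in(0,1)$ and some nonnegative progressively measurable process $b$ with $\E\int_0^Tb_t\dd t<+\infty$,
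$$
|g(t,y,z_1)-g(t,y,z_2)|\leq\lambda|z_1-z_2|,\qquad |g(t,y,z)-g(t,y,0)|\leq\gamma(b_t+|y|+|z|)^\alpha.
$$

The next lemma connects them with Section 2.

\head{Lemma 2} Let $g$ satisfy (H1) and (H3), and let $g'$ be any generator. Let $(y,z)$ and $(y',z')$ solve BSDE$(\xi,g)$ and BSDE$(\xi',g')$, with $y,y'$ of class (D) and $z'\in\M^\beta$ for some $\beta\in(\alpha,1)$. Let $f$ be a progressively measurable process and $\delta>0$ a number such that
$$
|g(t,y'_t,z'_t)-g'(t,y'_t,z'_t)|\leq f_t,\qquad\E|\xi-\xi'|+\E\int_0^Tf_t\dd t\leq\delta.
$$
Then $(Y,Z):=(y-y',z-z')$ satisfies (A) for any
$$
K\geq T+\E\int_0^Tb_t\dd t+T\|y'\|_\D+T^{1-\beta/2}\|z'\|_{\M^\beta}.
$$

\head{Proof} Put $\ell:=b+|y'|+|z'|$. Then $\ell^\beta\leq1+b+|y'|+|z'|^\beta$, so $\E\int_0^T\ell_t^\beta\dd t\leq K$. Omitting $t$, write
$$
F=[g(y,z)-g(y',z)]+[g(y',z)-g(y',z')]+[g(y',z')-g'(y',z')].
$$
The first bracket is handled by (H1), and the third has norm at most $f$. By (H3), the second has norm at most $\lambda|Z|$. Inserting $g(y',0)$ shows that its norm is also at most $2\gamma(\ell+|Z|)^\alpha$.\finish

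\head{Theorem 1} Let $g$ satisfy (H1) and (H3), and let $\xi\in L^1$. Then BSDE$(\xi,g)$ has at most one solution with $y$ of class (D) and $z\in\bigcup_{\beta>\alpha}\M^\beta$. In particular, it has at most one $L^1$ solution.

\head{Proof} Given two such solutions, we may take $\beta<1$. By Lemma 2 with $f=0$, their difference satisfies (A) for every $\delta>0$, with $K$ fixed. Letting $\delta\to0$ in Propositions 3 and 1 gives $Y=0$ and $Z=0$.\finish

\head{Theorem 2} Let $g$ satisfy (H1)--(H3), and let $\xi\in L^1$. Then BSDE$(\xi,g)$ has an $L^1$ solution.
\medskip

We first solve the equation up to a small error. For a process $e$, we write $g+e$ for the generator $g(t,y,z)+e_t$. It satisfies (H1) and (H3) with the same parameters as $g$.

\head{Proposition 4} Under the assumptions of Theorem 2, let $\eps>0$. There exist $\xi'\in L^1$ and a progressively measurable process $e$, with $\E|\xi'-\xi|+\E\int_0^T|e_t|\dd t\leq\eps$, such that BSDE$(\xi',g+e)$ has a solution with $y$ bounded and $z\in\M^2$.

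\head{Proof} Let $\pi_r$ be the projection onto the closed ball of radius $r$ centred at $0$, in $\R^k$ or $\R^{k\times d}$. Choose $L$ so large that $\xi':=\pi_L\xi$ and $\zeta_t:=\pi_Lg(t,0,0)$ satisfy
$$
\E|\xi'-\xi|+\E\int_0^T|\zeta_t-g(t,0,0)|\dd t\leq\eps/2.
$$
Choose $\kappa>0$ with $2x(L+\rho(x))+2\lambda^2x^2\leq\kappa(1+x^2)$ for all $x\geq0$, and define $r>0$ by $r^2=e^{\kappa T}(1+L^2)$. Let $\chi$ be a smooth probability density supported in the unit ball of $\R^k$. Put $G(t,y,z):=g(t,y,z)-g(t,0,0)$ and
$$
G_n(t,y,z):=\one_{\{\psi_{r+1}(t)\leq n\}}\int_{\R^k}\big[g(t,\pi_ry+v/n,\pi_nz)-g(t,v/n,0)\big]\chi(v)\dd v.
$$
These generators have three properties.
\begin{itemize}
\item[(a)] $G_n(t,0,0)=0$, and $G_n$ is Lipschitz in $(y,z)$, uniformly in $(\omega,t)$. In $z$ this follows from (H3). In $y$ it holds because the function being mollified is bounded by $(1+\lambda)n$ on the ball of radius $r+1$.
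\item[(b)] $\langle y,G_n(t,y,z)\rangle\leq|y|(\rho(|y|)+\lambda|z|)$. To see this, insert $g(t,v/n,\pi_nz)$ in the integral and use (H1) and (H3), noting that $\pi_ry$ is a positive multiple of $y$ and $|\pi_ry|\leq|y|$.
\item[(c)] For $|y|\leq r$, both $|G_n|$ and $|G|$ are at most $2\psi_{r+1}(t)+\lambda|z|$. Moreover, $\as$, $G_n\to G$ uniformly on $\{|y|\leq r,\ |z|\leq j\}$ for each $j$, since (H2) and (H3) make $g$ jointly continuous in $(y,z)$.
\end{itemize}
By (a) and the Pardoux--Peng theorem, BSDE$(\xi',G_n+\zeta)$ has a solution $(y^n,z^n)\in\s^2\times\M^2$. By (b),
$$
2\langle y,G_n(t,y,z)+\zeta_t\rangle\leq\kappa(1+|y|^2)+\frac12|z|^2.
$$
It\^o's formula for $e^{\kappa t}(1+|y^n_t|^2)$ therefore gives
\begin{equation}\label{bounded}
|y^n_t|^2+\frac12\E\Big[\int_t^T|z^n_s|^2\dd s\,\Big|\,\F_t\Big]\leq r^2,\qquad t\in\T.
\end{equation}
Let $\Delta^n_t:=(G_n-G)(t,y^n_t,z^n_t)$. By \eqref{bounded}, $|y^n|\leq r$ and $(z^n)$ is bounded in $L^2({\rm d}\Prob\times{\rm d}t)$. So (c) shows that $\Delta^n\to0$ in measure and that $(\Delta^n)$ is uniformly integrable. Hence $\E\int_0^T|\Delta^n_t|\dd t\leq\eps/2$ for some $n$. The pair $(y^n,z^n)$ solves BSDE$(\xi',g+e)$ with $e_t:=\Delta^n_t+\zeta_t-g(t,0,0)$.\finish

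\head{Proof of Theorem 2} For $n\geq2$, let $\xi^n$, $e^n$ and $(y^n,z^n)$ be given by Proposition 4 with $\eps=1/n$. Fix $\beta\in(\alpha,1)$.

First apply Lemma 2 to $(y^n,z^n)$ and the solution $(0,0)$ of BSDE$(0,0)$, with $f_t=|g(t,0,0)+e^n_t|$. Here $K$ and $\delta$ can be chosen independently of $n$. So \eqref{apriori} and Proposition 1 give
$$
\sup_n\big(\|y^n\|_\D+\|z^n\|_{\M^\beta}\big)<+\infty.
$$
Next apply Lemma 2 to $(y^n,z^n)$ and $(y^m,z^m)$, with $f=|e^n-e^m|$ and $\delta=1/n+1/m$. By the bound just proved, one $K$ serves for all $n,m$. Propositions 3 and 1 show that the sequence is Cauchy for $\|\cdot\|_\D$ in its first component, and Cauchy in $\s^p\times\M^p$ for every $p\in(0,1)$. Let $(y,z)$ be its limit in the latter spaces. Fatou's lemma gives $\|y^n-y\|_\D\to0$. Since each $y^n$ is bounded, $y$ is of class (D).

Along a subsequence we have, almost surely,
$$
|\xi^n-\xi|+\sup_t|y^n_t-y_t|+\int_0^T\big(|z^n_t-z_t|^2+|e^n_t|\big)\dd t+\sup_t\Big|\int_0^t(z^n_s-z_s)\dd B_s\Big|\longrightarrow0.
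$$
For almost every $\omega$, the paths of $y$ and of these $y^n$ thus stay in a ball of some integer radius $r(\omega)$. Now
$$
|g(t,y^n_t,z^n_t)-g(t,y_t,z_t)|\leq\lambda|z^n_t-z_t|+|g(t,y^n_t,z_t)-g(t,y_t,z_t)|.
$$
The last term tends to $0$ by (H2) and is dominated by $2\psi_{r(\omega)}(t)+2\lambda|z_t|$, which is integrable on $\T$. Therefore $g(\cdot,y^n,z^n)\to g(\cdot,y,z)$ in $L^1(0,T)$ almost surely. Passing to the limit in BSDE$(\xi^n,g+e^n)$ gives \eqref{bsde}.\finish

\section{Solutions in $\s^1\times\M^1$ and an example}

Under (A), put $H:=\sup_t\E[\int_0^Th_s\dd s\,|\,\F_t]$. Proposition 2 and Doob's inequality give
\begin{equation}\label{sup}
\sup_t|Y_t|\leq e^{AT}\Big(1+H+\sup_t\E\Big[|Y_T|+\int_0^Tf_s\dd s\,\Big|\,\F_t\Big]\Big),\qquad\E H^{\beta/\alpha}\leq C(1+\delta).
\end{equation}

\head{Theorem 3} Let $g$ satisfy (H1)--(H3), and suppose that
$$
\E\Big[\sup_{t\in\T}\E\Big[|\xi|+\int_0^T|g(s,0,0)|\dd s\,\Big|\,\F_t\Big]\Big]<+\infty.\leqno{\bf (H4)}
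$$
Then BSDE$(\xi,g)$ has exactly one solution in $\s^1\times\M^1$.

\head{Proof} Uniqueness is contained in Theorem 1. Let $(y,z)$ be the solution given by Theorem 2. Comparing it with $(0,0)$ through Lemma 2, we see that it satisfies (A) with $f_t=|g(t,0,0)|$. Then \eqref{sup} and (H4) give $y\in\s^1$, and Proposition 1 gives $z\in\M^1$.\finish

\head{Example 1} Let $\rho_0(x):=x\ln(1/x)$ for $0<x\leq1/e$, with $\rho_0(0):=0$ and $\rho_0(x):=1/e$ for $x>1/e$. For a unit vector $\mathbf v\in\R^k$, put
$$
g(y,z):=-|y|^2y+\big(\rho_0(|y|)+(1+|z|)^{3/4}\big)\mathbf v.
$$
The first term is minus the gradient of a convex function, and $\rho_0$ is an Osgood modulus, hence subadditive. So (H1)--(H3) hold with $\alpha=3/4$, and Theorems 1 and 2 apply. No smaller $\alpha$ is admissible. Taking $y_1=x\mathbf v$ and $y_2=0$ in (H1) shows that every admissible modulus satisfies $\rho(x)\geq\frac12x\ln(1/x)$ for small $x$. Thus \eqref{extra} fails for every $\bar p>1$, and the existence theorem of \cite{Fan18} does not cover this generator.

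\section{Stability of the $L^1$ solutions and of the solutions in $\s^1\times\M^1$}

For $m\geq0$, let $(y^m,z^m)$ be an $L^1$ solution of BSDE$(\xi^m,g^m)$. We make two assumptions.

\head{(B1)} The generators $g^m$ satisfy (H1) and (H3) with common $\rho,\lambda,\gamma,\alpha$ and $b$.

\head{(B2)} There are progressively measurable processes $f^m$ such that $|g^m(t,y^0_t,z^0_t)-g^0(t,y^0_t,z^0_t)|\leq f^m_t$ and
$$
\delta_m:=\E|\xi^m-\xi^0|+\E\int_0^Tf^m_t\dd t\longrightarrow0.
$$

The assumption in \cite{Fan18} is that $|g^m-g^0|\leq a_m$ everywhere, for constants $a_m\to0$, and that $\xi^m\to\xi^0$ in $L^1$. It implies (B2) with $f^m\equiv a_m$. Comparing the generators only along $(y^0,z^0)$ follows \cite{KR}.

\head{Theorem 4} Under (B1) and (B2), for every $p\in(0,1)$,
$$
\|y^m-y^0\|_\D+\|y^m-y^0\|_{\s^p}+\|z^m-z^0\|_{\M^p}\longrightarrow0.
$$
More precisely, there is a constant $C$ independent of $m$ such that
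$$
\|y^m-y^0\|_\D\leq4\,\Theta^{-1}\big(\Theta(C\delta_m^{1/3})+C\big)\qquad\text{whenever }0<\delta_m\leq1.
$$

\head{Proof} Fix $\beta\in(\alpha,1)$ and apply Lemma 2 with $g=g^m$ and $(y',z')=(y^0,z^0)$. The pair $(y^m-y^0,z^m-z^0)$ satisfies (A) for any positive $\delta\geq\delta_m$, with $K$ independent of $m$. Propositions 3 and 1 give the result.\finish

\head{Theorem 5} Assume (B1) and (B2), and suppose that
$$
\Gamma_m:=\sup_{t\in\T}\E\Big[|\xi^m-\xi^0|+\int_0^Tf^m_s\dd s\,\Big|\,\F_t\Big]
$$
satisfies $\E\Gamma_m\to0$. Then $\|y^m-y^0\|_{\s^1}+\|z^m-z^0\|_{\M^1}\to0$.

\head{Proof} By \eqref{sup}, $\sup_t|y^m_t-y^0_t|\leq e^{AT}(1+H_m+\Gamma_m)$, where $(H_m)$ is bounded in $L^{\beta/\alpha}$. After discarding finitely many indices, the left-hand sides are therefore uniformly integrable. They tend to $0$ in probability by Theorem 4, hence in mean. The convergence of $z^m$ follows from the second assertion of Proposition 1.\finish

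\head{Remark 1} If $\rho$ is linear, which is the monotone case of \cite{BDHPS}, Theorem 4 reads $\|y^m-y^0\|_\D\leq C\delta_m^{1/3}$. A H\"older-type bound in this case, with a different exponent, was first obtained in \cite{KR}.

\end{document}
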